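# Crouzeix–Raviart eigenvalues need not be asymptotic lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armentano and Durán proved in 2004 that the Crouzeix–Raviart element approximates a Dirichlet eigenvalue from below on fine meshes when the eigenfunction is singular. The same behaviour is routinely observed for smooth eigenfunctions, but it has been proved only under extra conditions on the mesh. We show that it is false in general. For every polygon and every simple eigenvalue with an $H^2$ eigenfunction, the uniform refinements of some triangulation converge to the eigenvalue from above. For the first eigenvalue of the square, 18 initial triangles suffice. The property also fails on cubes of every dimension. Conversely, in the plane it holds on arbitrary unstructured meshes whose locally averaged element size is nearly constant. For the uniform refinements of any given triangulation of a convex polygon, it fails for at most finitely many eigenvalues.

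## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz polygon ($d=2$) or a cube ($d\ge3$). A *mesh family* is a shape-regular sequence of conforming simplicial triangulations of $\Omega$ with maximal diameter $h\to0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\nabla_h$ for the elementwise gradient.

The Crouzeix–Raviart (CR) space $V_h$ consists of the piecewise affine functions that are continuous at the centroids of interior facets and vanish at the centroids of boundary facets. The discrete eigenvalues are those of the form $(\nabla_hv,\nabla_hv)$ on $V_h$ relative to $(v,v)$.

Let $\lambda$ be a Dirichlet eigenvalue of $-\Delta$ with eigenspace $E$. Exactly $\dim E$ discrete eigenvalues converge to $\lambda$, and **$\lambda_h$ denotes the largest of them**. We say that $\lambda$ is *approximated from below* if $\lambda_h<\lambda$ for all small $h$. We call $\lambda$ *regular* if $E\subset H^2(\Omega)$. On a convex domain every eigenvalue is regular.

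> **Problem.** Are regular eigenvalues always approximated from below?

### Previous results

- Armentano and Durán [1] proved approximation from below for singular eigenfunctions. Hu, Huang and Lin [6] analysed the saturation condition behind this argument. Singular eigenfunctions are treated in higher dimensions in [14], and on adaptive meshes in [13].
- Yang, Lin and Zhang [14] reported the property numerically for smooth eigenfunctions and noted that a proof was lacking. The question is also raised in Boffi's survey [3].
- Hu, Huang and Shen [7] proved the property for smooth eigenfunctions under additional conditions on the mesh. They describe this as a partial answer to Boffi's problem.
- Hu and L. Ma [8] obtained asymptotic expansions of $\lambda-\lambda_h$ for eigenfunctions in $H^{7/2}$, on meshes in which any two adjacent triangles form a parallelogram. Hu and R. Ma [9] record the lack of a lower-bound proof on general meshes.
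- Carstensen and Gedicke [4] exhibited $\lambda_h>\lambda$ on very coarse meshes, which does not bear on the asymptotic question. They also proved corrected bounds of the form $\lambda_h/(1+Ch^2\lambda_h)\le\lambda$.

To my knowledge, neither a general proof nor an asymptotic counterexample was known.

### New results

The *uniform refinements* $\mathcal T_\ell$ of a planar triangulation $\mathcal T_0$ are obtained by splitting every triangle into four congruent ones, $\ell$ times. They form a quasi-uniform family.

**Theorem 1 (the answer is no).**

(a) Cut the unit square along $x,y\in\{\frac14,\frac34\}$, and split each of the nine rectangles by either diagonal. On the uniform refinements of this mesh, the first discrete eigenvalue satisfies
$$\lambda_h=2\pi^2+\frac{5\pi^3(6-\pi)}{576}\,4^{-\ell}+o(4^{-\ell}).$$

(b) For every polygon and every regular eigenvalue $\lambda$, there are a triangulation $\mathcal T_0$ and $c>0$ such that $\lambda_h=\lambda+c\,4^{-\ell}+o(4^{-\ell})$ on $\mathcal T_\ell$.

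(c) A simple eigenvalue of a polygon is approximated from below on every quasi-uniform mesh family **if and only if** its eigenfunction is not in $H^2(\Omega)$.

(d) For every $d\ge3$, the cube has a quasi-uniform mesh family on which the first eigenvalue satisfies $\lambda_h\ge\lambda+ch^2$ for some $c>0$ and all small $h$.

The "if" part of (c) is the Armentano–Durán result. The new part is that their singularity hypothesis is necessary. Theorem 1 also shows that the $O(h^2)$ correction in [4] cannot be replaced by an $o(h^2)$ correction.

The next theorem explains why lower bounds are nevertheless usually observed. For a simplex $K$ with centroid $x_K$, put
$$m_K=\frac1{|K|}\int_K|x-x_K|^2\,dx,\qquad m_h|_K=m_K .$$
For a triangle, $m_K$ is $\frac1{36}$ times the sum of the squared edge lengths. Let $\kappa_K\ge1$ be the condition number of an affine map from an equilateral triangle onto $K$. Since $h^{-2}m_h$ is bounded, it always has weak-$*$ convergent subsequences in $L^\infty(\Omega)$.

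**Theorem 2 (when the answer is yes).** Let $d=2$. Consider a mesh family with $\kappa_K\le\kappa$ for all elements, and with $h^{-2}m_h\rightharpoonup w$ weak-$*$. Assume $0<w_-\le w\le w_+$ for constants $w_\pm$.

(a) Every regular eigenvalue satisfies
$$\liminf_{h\to0}\frac{\lambda-\lambda_h}{h^2}\ \ge\ \frac{\lambda^2}{4}\Big(\frac{3+\kappa^2}{1+\kappa^2}\,w_--w_+\Big).$$
In particular, all regular eigenvalues are approximated from below if $w_+/w_-<(3+\kappa^2)/(1+\kappa^2)$. Equality can occur in the displayed bound.

(b) Suppose that $w$ is uniformly continuous on the interior of each triangle of some fixed triangulation. This holds for the uniform refinements of any $\mathcal T_0$. Then all but finitely many regular eigenvalues are approximated from below. Even on the square, the number of exceptions is unbounded as $\mathcal T_0$ varies.

Part (a) requires no relation between neighbouring elements and no regularity beyond $H^2$. The limit $w$ is constant for congruent triangles in any arrangement, and for every rescaled periodic pattern. I know [7] only through its abstract, so I do not claim that Theorem 2 contains every case treated there.

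### Method

We adapt the method of Hu, Yang and Zhang [11] for the Adini plate element, which builds on Hu and Shi [10]. They test the error against the load, expand the resulting identity cell by cell, and find the sign of the $h^2$ term by integration by parts. They control the consistency error by a reflection symmetry.

For the CR element, this procedure gives a nonnegative consistency term minus $\int m_h\det D^2u$. The Hessian determinant integrates to zero against a constant weight, but not against a variable one. We compute the consistency term exactly on uniform refinements, using a point reflection. On arbitrary meshes we bound it from below by an identity valid on every triangle (Lemma 7).

The use of the Raviart–Thomas interpolant follows [12, 8]. Identity (2) below is a source-problem version of the identity in [1].

### Standard facts used

Besides standard interpolation estimates, we use the following facts. Let $G$ and $G_h$ be the exact and CR solution operators of the Dirichlet Poisson problem. Both are compact and self-adjoint on $L^2(\Omega)$. Matrices carry the Frobenius norm.

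**(F1)** There is $s\in(\frac12,1]$ with $\|G-G_h\|_{L^2\to L^2}\le Ch^{2s}$. In particular this norm is $o(h)$. This is the usual $L^2$ error estimate under $H^{1+s}$ elliptic regularity; see [6, §3].

**(F2)** On a polygon, every $v\in H^2\cap H^1_0$ satisfies $\int\det D^2v=0$. Equivalently, $\|D^2v\|=\|\Delta v\|$ [5, §4.3.1].

**(F3)** On a polygon, suppose $u\in H_0^1\setminus H^2$ and $\Delta u\in L^2$. Then near some re-entrant corner, $u$ is the sum of an $H^2$ function and $c\,r^\gamma\sin\gamma\theta$, with $c\ne0$ and $\frac12<\gamma<1$ [5, §4.4].

## 2. The leading term of the error

Let $\Pi_0$ be the $L^2$ projection onto piecewise constants. Let $I:H^1_0\to V_h$ be the interpolant that preserves facet means, so that $\nabla_hIu=\Pi_0\nabla u$. For $u\in E$, define
$$Ru=\lambda G_hu,\qquad B_h(u)=\lambda^2\big((G_h-G)u,u\big)=\lambda(Ru-u,u).$$

**Lemma 3.** For every eigenvalue $\lambda$,
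$$\lambda-\lambda_h=(1+o(1))\min_{u\in E,\ \|u\|=1}B_h(u)+o(h^2),\tag{1}$$
and for $u\in E$,
$$B_h(u)=\|\nabla_h(Ru-Iu)\|^2+\|\nabla_h(u-Iu)\|^2-2\lambda(u,u-Iu).\tag{2}$$

*Proof.* Put $D=G_h-G$. Let $S_h$ be the spectral projection of $G_h$ for the eigenvalues converging to $1/\lambda$. For a unit vector $u\in E$ we have $(G_h-\lambda^{-1})u=Du$. The rest of the spectrum of $G_h$ stays away from $1/\lambda$, so $\|u-S_hu\|=O(\|D\|)$. Hence
$$(Du,u)=\big((G_h-\lambda^{-1})S_hu,S_hu\big)+O(\|D\|^2),\qquad \|S_hu\|^2=1+O(\|D\|^2).$$
For small $h$, $S_h$ maps $E$ bijectively onto the range of $S_h$. Minimising over $u$ therefore gives
$$\lambda_h^{-1}-\lambda^{-1}=\min_u(Du,u)+O(\|D\|^2).$$
Multiplying by $\lambda\lambda_h$ and using (F1) proves (1).

Next, $(\nabla_hRu,\nabla_hv)=\lambda(u,v)$ for $v\in V_h$. Thus
$$\|\nabla_h(Ru-Iu)\|^2=\lambda(u,Ru)-2\lambda(u,Iu)+\|\nabla_hIu\|^2 .$$
Substituting $\|\nabla_hIu\|^2=\lambda\|u\|^2-\|\nabla_h(u-Iu)\|^2$ gives (2). ∎

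For a symmetric matrix $H$, let $H^\circ=H-\frac{\operatorname{tr}H}{d}\mathrm{Id}$ be its traceless part. On an element $K$ write $y=x-x_K$. The field $H^\circ y$ is divergence free, so its fluxes through the facets of $K$ sum to zero. Hence there is a unique constant vector $s_K(H)$ with the same fluxes:
$$s_K(H)\cdot n_F=n_F\cdot H^\circ(x_F-x_K)\quad\text{for every facet }F\text{ of }K.\tag{3}$$
Here $x_F$ is the centroid of $F$ and $n_F$ is its outer unit normal. The vector $s_K(H)$ is linear in $H$ and invariant under translation of $K$. With $h_K=\operatorname{diam}K$, it satisfies
$$s_{cK}(H)=c\,s_K(H)\quad(c\in\mathbb R\setminus\{0\}),\qquad |s_K(H)|\le Ch_K|H^\circ|,\tag{4}$$
where $C$ depends only on shape regularity.

For $u\in H^2(\Omega)$, let $H_K$ be the mean of $D^2u$ over $K$, and put $s_h|_K=s_K(H_K)$. Let $P_h$ be the $L^2$-orthogonal projection onto $\nabla_hV_h$.

**Proposition 4.** Let $\lambda$ be regular and $u\in E$. On every mesh family,
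$$B_h(u)=\|P_hs_h\|^2+\sum_K\int_K\Big(|H_K^\circ y|^2-\Big(\frac{\operatorname{tr}H_K}{d}\Big)^2|y|^2\Big)+o(h^2).\tag{5}$$
For $d=2$ this becomes
$$B_h(u)=\|P_hs_h\|^2-\int_\Omega m_h\det D^2u+o(h^2).\tag{6}$$

*Proof.* Put $\varepsilon_h=\|D^2u-\Pi_0D^2u\|$, which tends to $0$. On $K$ write
$$\nabla u=\Pi_0\nabla u+H_Ky+\zeta .$$
Then $\zeta$ has mean zero on $K$, and $\nabla\zeta=D^2u-H_K$. Let $\Pi_{RT}$ be the elementwise lowest-order Raviart–Thomas interpolant, which preserves facet fluxes. The Poincaré and trace inequalities give
$$\|\zeta\|+\|\Pi_{RT}\zeta\|\le Ch\varepsilon_h.$$
We treat the three terms of (2) in turn.

*First term.* The field $\sigma=\Pi_{RT}\nabla u$ has constant, continuous normal components on facets, and $\operatorname{div}\sigma=-\lambda\Pi_0u$. Integration by parts gives $(\sigma,\nabla_hv)=\lambda(\Pi_0u,v)$ for $v\in V_h$. Therefore
$$(\nabla_h(Ru-Iu),\nabla_hv)=(\Pi_0(\sigma-\nabla u),\nabla_hv)+\lambda(u-\Pi_0u,\,v-\Pi_0v).$$
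The last term is $O(h^2)\|\nabla_hv\|$. The operator $\Pi_{RT}$ reproduces constants and $y$, and it maps $H_K^\circ y$ to $s_K(H_K)$. Hence $\Pi_0(\sigma-\nabla u)=s_h+\Pi_0\Pi_{RT}\zeta$, and
$$\|\nabla_h(Ru-Iu)-P_hs_h\|=o(h).$$
Since $\|s_h\|=O(h)$, the first term equals $\|P_hs_h\|^2+o(h^2)$.

*Second term.* On $K$ we have $\nabla(u-Iu)=H_Ky+\zeta$. So this term equals $\sum_K\int_K|H_Ky|^2+o(h^2)$.

*Third term.* The function $u-Iu$ has mean zero on each facet $F$, and $y\cdot n_F$ is constant there. The divergence theorem applied to $(u-Iu)y$ gives
$$\int_K(u-Iu)=-\frac1d\int_Ky\cdot(H_Ky+\zeta).$$
Since $\|u-Iu\|=O(h^2)$ and $\|\Delta u-\Pi_0\Delta u\|\to0$,
$$-2\lambda(u,u-Iu)=2(\Delta u,u-Iu)=-2\sum_K\frac{\operatorname{tr}H_K}{d}\int_Ky\cdot H_Ky+o(h^2).$$

Adding the three terms and completing the square proves (5).

For $d=2$ we have $|H^\circ y|^2=\frac12|H^\circ|^2|y|^2$ and
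$$\det H=\tfrac14(\operatorname{tr}H)^2-\tfrac12|H^\circ|^2.\tag{7}$$
So the sum in (5) equals $-\sum_K|K|m_K\det H_K$. Replacing $H_K$ by $D^2u$ costs $O(h^2\varepsilon_h)$, which proves (6). ∎

The remainders here and in Section 3 are controlled by quadratic forms or seminorms on the finite-dimensional space $E$. They are therefore uniform on its unit sphere. In particular, for regular $\lambda$ we have $B_h=O(h^2)$, and (1) becomes
$$\lambda-\lambda_h=\min_{u\in E,\ \|u\|=1}B_h(u)+o(h^2).\tag{8}$$

## 3. The consistency term

In this section $d=2$, $\lambda$ is regular and $u\in E$. The only nonlocal term in (6) is $\|P_hs_h\|^2$. We handle it by gluing local affine functions into a CR function.

**Lemma 5.** For each element $K$ and each edge $F$ of $K$, let $g_{K,F}$ be a linear functional on symmetric matrices with $|g_{K,F}(H)|\le Ch_K^2|H|$. Let $\Sigma$ be a closed null set independent of $h$. Assume that $g_{K,F}=g_{K',F}$ for every interior edge $F=K\cap K'$ not contained in $\Sigma$.

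Let $z_h|_K$ be the gradient of the affine function with values $g_{K,F}(H_K)$ at the midpoints $x_F$. Then $\|z_h-P_hz_h\|=o(h)$.

*Proof.* Let $M\in C_c^\infty(\Omega\setminus\Sigma)$ be a symmetric matrix field. The values $v(x_F)=g_{K,F}(M(x_F))$ do not depend on the choice of $K$, and they vanish on boundary edges. So they define a function $v\in V_h$. On $K$, shape regularity gives
$$|\nabla v-z_h|\le Ch_K\max_F|M(x_F)-H_K|.$$
It follows that
$$\limsup_{h\to0}h^{-1}\|z_h-P_hz_h\|\le C\|M-D^2u\|,$$
with $C$ independent of $M$. Such fields $M$ are dense among the symmetric $L^2$ fields, so the limit is zero. ∎

### Uniform refinements

For a triangle $T$ and a triangulation $\mathcal T_0$, define
$$q_T(H)=|s_T(H)|^2-m_T\det H,\qquad Q_{\mathcal T_0}(u)=\sum_{T\in\mathcal T_0}\int_Tq_T(D^2u).$$
By (4), $q_{cT}=c^2q_T$ for every real $c\neq0$.

**Proposition 6.** On the uniform refinements of any triangulation $\mathcal T_0$,
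$$\lim_{\ell\to\infty}4^\ell(\lambda-\lambda_h)=\min_{u\in E,\ \|u\|=1}Q_{\mathcal T_0}(u).$$

*Proof.* Let $\Sigma$ be the union of the edges of $\mathcal T_0$, and put
$$g_{K,F}(H)=s_K(H)\cdot(x_F-x_K).$$
If $F=K\cap K'$ is not contained in $\Sigma$, the point reflection in $x_F$ exchanges $K$ and $K'$. By (4) it reverses both factors, so $g_{K,F}=g_{K',F}$. Lemma 5 applies with $z_h=s_h$ and gives
$$\|P_hs_h\|^2=\|s_h\|^2+o(h^2).$$
Every element inside $T\in\mathcal T_0$ is a translate of $\pm2^{-\ell}T$. Hence (6) gives $4^\ell B_h(u)\to Q_{\mathcal T_0}(u)$. Now apply (8). ∎

### Arbitrary meshes

Let $t_K(H)$ be the gradient of the affine function whose value at the midpoint of each edge of $K$ is $-\frac1{12}\,e\cdot H^\circ e$, where $e$ is the edge vector. This value depends only on the edge. Therefore, on **every** mesh family, Lemma 5 shows that $t_h|_K=t_K(H_K)$ satisfies
$$\|t_h-P_ht_h\|=o(h).\tag{9}$$

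**Lemma 7.** For every triangle $K$ and every symmetric $H$,
$$s_K(H)\cdot t_K(H)=\tfrac12m_K|H^\circ|^2,\qquad |t_K(H)|^2\le\tfrac14(1+\kappa_K^2)\,m_K|H^\circ|^2 .$$

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$, take $x_K=0$, and let $\omega=e^{2\pi i/3}$. Write the vertices counterclockwise as $a_j=\alpha\omega^j+\beta\omega^{-j}$ for $j=0,1,2$, where $|\alpha|>|\beta|$. Then
$$|K|=\tfrac{3\sqrt3}{4}(|\alpha|^2-|\beta|^2),\qquad m_K=\tfrac14(|\alpha|^2+|\beta|^2),\qquad \kappa_K=\frac{|\alpha|+|\beta|}{|\alpha|-|\beta|}.$$
The edge opposite $a_j$ has midpoint $-a_j/2$. Its edge vector $e_j$, and its outer normal $N_j$ of length $|e_j|$, are
$$e_j=-i\sqrt3(\alpha\omega^j-\beta\omega^{-j}),\qquad N_j=-\sqrt3(\alpha\omega^j-\beta\omega^{-j}).$$

There is $p\in\mathbb C$ with $H^\circ z=p\bar z$. Then $|H^\circ|^2=2|p|^2$ and $z\cdot H^\circ z'=\operatorname{Re}(\bar pzz')$. Put $A_\pm=p\bar\alpha^2\pm\bar p\beta^2$. Using (3) and $\omega^{2j}=\omega^{-j}$, we find
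$$s_K\cdot N_j=\tfrac{\sqrt3}{2}\operatorname{Re}(A_-\omega^j),\qquad g_j:=-\tfrac1{12}e_j\cdot H^\circ e_j=\tfrac14\operatorname{Re}(A_+\omega^j)+c,$$
where $c$ does not depend on $j$.

The divergence theorem gives $|K|\,t_K=\sum_jg_jN_j$. The constant $c$ drops out because $\sum_jN_j=0$. For any $A,A'\in\mathbb C$ we have $\sum_j\operatorname{Re}(A\omega^j)\operatorname{Re}(A'\omega^j)=\frac32\operatorname{Re}(A\overline{A'})$. Hence
$$|K|\,s_K\cdot t_K=\tfrac{3\sqrt3}{16}\operatorname{Re}(A_+\overline{A_-})=\tfrac{3\sqrt3}{16}|p|^2(|\alpha|^4-|\beta|^4)=|K|\,m_K|p|^2 .$$
This is the first claim.

Similarly, $\sum_j\operatorname{Re}(A\omega^j)\,\omega^j=\frac32\bar A$ gives
$$t_K=-\frac{\overline{A_+}\,\alpha-A_+\beta}{2(|\alpha|^2-|\beta|^2)},\qquad\text{so}\qquad |t_K|\le\frac{|p|\,(|\alpha|^2+|\beta|^2)}{2(|\alpha|-|\beta|)}.$$
Since $1+\kappa_K^2=2(|\alpha|^2+|\beta|^2)/(|\alpha|-|\beta|)^2$, the second claim follows. ∎

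**Proposition 8.** On every mesh family with $\kappa_K\le\kappa$,
$$B_h(u)\ge\int_\Omega m_h\Big(\frac{|(D^2u)^\circ|^2}{1+\kappa^2}-\det D^2u\Big)-o(h^2).$$

*Proof.* Put $\theta=2/(1+\kappa^2)$. Expand $\|P_hs_h-\theta P_ht_h\|^2\ge0$, and use (9) and then Lemma 7:
$$\|P_hs_h\|^2\ge2\theta(s_h,t_h)-\theta^2\|t_h\|^2-o(h^2)\ge\frac1{1+\kappa^2}\sum_K|K|\,m_K|H_K^\circ|^2-o(h^2).$$
Replace $H_K$ by $D^2u$, at a cost of $o(h^2)$, and insert the result in (6). ∎

## 4. Proof of Theorem 1

### (a) The square

Take any partition of $[0,1]$, and let $a(x)$ be the length of the interval containing $x$. Let $\mathcal T_0$ be the corresponding product grid, with each rectangle split by a diagonal. Consider the normalised eigenfunctions
$$u=u_j=2\sin(j\pi x)\sin(j\pi y),\qquad j\ge1,$$
where $(x,y)$ now denotes Cartesian coordinates. Since $u_{xx}=u_{yy}$, we have $(D^2u)^\circ=u_{xy}\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

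Let $T$ have vertices $(0,0)$, $(a,0)$, $(0,b)$. Applying (3) on its two legs gives $s_T=\frac16u_{xy}\,(b,a)$. Also $m_T=(a^2+b^2)/18$. Hence
$$q_T(D^2u)=\frac{a^2+b^2}{36}\,\big(3u_{xy}^2-2u_{xx}^2\big).$$
Reflection in a coordinate axis only changes the sign of $(D^2u)^\circ$. So this formula holds for all four orientations of $T$.

Now integrate over the square, with $a=a(x)$ and $b=a(y)$. Using $3\cos^2t-2\sin^2t=\frac12(1+5\cos2t)$, we obtain
$$Q_{\mathcal T_0}(u_j)=\frac{j^4\pi^4}{18}\int_0^1a(x)^2\big(1+5\cos2j\pi x\big)\,dx.\tag{10}$$
For $j=1$ and the partition $\{0,\frac14,\frac34,1\}$, the integral equals
$$\frac14\Big(\frac12-\frac5\pi\Big)+\frac1{16}\Big(\frac12+\frac5\pi\Big)=\frac5{32}\Big(1-\frac6\pi\Big).$$
Thus $Q_{\mathcal T_0}(u_1)=-5\pi^3(6-\pi)/576$. The eigenvalue $2\pi^2$ is simple, so Proposition 6 proves (a).

### (b) Every regular eigenvalue

Fix a unit vector $u\in E$, with its sign chosen so that $\max u>0$. By Proposition 6 it suffices to find $\mathcal T_0$ with $Q_{\mathcal T_0}(u)<0$.

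*Step 1: a point.* The function $u$ is continuous on $\overline\Omega$, smooth in $\Omega$, and zero on $\partial\Omega$. For small $\eta>0$, the function $u+\eta|x|^2$ therefore attains its maximum at an interior point $x_0$. There $H=D^2u(x_0)\le-2\eta\,\mathrm{Id}$, so $\det H>0$.

*Step 2: a shape.* Choose orthonormal coordinates in which $H^\circ=\operatorname{diag}(p,-p)$. Let $T$ have vertices $(\pm1,0)$ and $(0,3\epsilon)$. Then $s_T(H)=(0,p\epsilon)$, as one checks from (3) on the three edges. Moreover $m_T\ge\frac16$. For small $\epsilon$ this gives
$$q_T(H)\le p^2\epsilon^2-\tfrac16\det H<0.$$
By continuity of $D^2u$, a sufficiently small homothetic copy $T^*\subset\Omega$ of $T$ containing $x_0$ satisfies
$$\int_{T^*}q_{T^*}(D^2u)<0 .$$

*Step 3: a mesh.* Triangulate the polygonal region $\overline{\Omega\setminus T^*}$ without adding vertices. Together with $T^*$, this gives a conforming triangulation $\mathcal S$ of $\Omega$. Fix an integer $N$ so large that
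$$L:=\int_{T^*}q_{T^*}(D^2u)+N^{-2}\sum_{S\in\mathcal S\setminus\{T^*\}}\int_Sq_S(D^2u)<0 .$$

Divide $T^*$ into $n^2$ congruent triangles by lines parallel to its sides. In the same way, divide every other $S\in\mathcal S$ into $(nN)^2$ congruent triangles. Hanging nodes occur only on those small triangles of $T^*$ that have an edge on $\partial T^*$. There are at most $3n$ of these. In each of them, join the centroid to all nodes on its boundary. The result is a conforming triangulation $\mathcal T^{(n)}$.

The triangles created in the last operation cover an area $O(1/n)$. Each is a translate of $n^{-1}$ times a member of a finite set of triangles that does not depend on $n$. So $|q_K(D^2u)|\le C_Nn^{-2}$ on them. On all other triangles we use $q_{cS}=c^2q_S$. It follows that
$$n^2Q_{\mathcal T^{(n)}}(u)\to L<0\qquad(n\to\infty).$$
Taking $\mathcal T_0=\mathcal T^{(n)}$ for one large $n$ proves (b).

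### (c) The dichotomy

The "only if" part follows from (b). For completeness we prove the "if" part, following [1].

Let $u\notin H^2$ be the normalised eigenfunction, and put $e_h=\|\nabla u-\Pi_0\nabla u\|$. Since $\|u-Iu\|\le Che_h$, identity (2) gives
$$B_h(u)\ge e_h^2-Che_h.$$

Take an element with a vertex at the corner provided by (F3). By quasi-uniformity and shape regularity, it contains a sector $S$ at that corner, with radius comparable to $h$ and with fixed aperture. The function $\psi=r^\gamma\sin\gamma\theta$ has $|\nabla\psi|=\gamma r^{\gamma-1}$. For every constant vector $\xi$, scaling gives
$$\|\nabla\psi-\xi\|_{L^2(S)}\ge\big\|\gamma r^{\gamma-1}-|\xi|\big\|_{L^2(S)}\ge ch^\gamma .$$
The $H^2$ part of $u$ contributes $O(h)$, so $e_h\ge ch^\gamma-Ch$. Hence $B_h(u)/h^2\to+\infty$, and (1) proves (c).

### (d) Cubes

Let $\Omega=(-\frac\pi2,\frac\pi2)^d$ and $u=\prod_i\cos x_i$. Let $\rho>0$ be a 1-Lipschitz function on $\overline\Omega$, to be chosen below. We use the standard balanced dyadic mesh construction (cf. [2]).

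For small $\tau>0$, partition $\Omega$ into the maximal dyadic subcubes $Z$ with side $l(Z)\le\tau\min_Z\rho$. Maximality gives
$$2l(Z)>\tau\big(\rho(x)-2\sqrt d\,l(Z)\big)\qquad(x\in Z).$$
Hence $\tau\rho/3\le l(Z)\le\tau\rho$ on $Z$, and the sides of touching cubes differ by a factor of at most 2.

Triangulate the faces of the cubes in order of increasing dimension, ending with the cubes themselves. Each face that is not subdivided by smaller neighbours is coned from its centre over its already triangulated boundary. The resulting mesh is conforming. Its simplices belong to finitely many similarity classes, which depend only on $d$. Moreover
$$c_d\tau^2\rho^2\le m_h\le C_d\tau^2\rho^2.$$
For fixed $\rho$ this family is quasi-uniform, and $h$ is comparable to $\tau$.

By (4), (5), the bound $\|P_hs_h\|\le\|s_h\|$ and the equation $\Delta u=-du$,
$$B_h(u)\le\int_\Omega m_h\Phi+o(h^2),\qquad \Phi=C_*|(D^2u)^\circ|^2-u^2,$$
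where $C_*$ depends only on $d$. Since $D^2u(0)=-\mathrm{Id}$, we have $\Phi(0)=-1$. Choose $r\in(0,1)$ with $\Phi\le-\frac12$ on $\{|x|\le r\}$, and take
$$\rho(x)=\eta+\max(r-|x|,0).$$
Then
$$\tau^{-2}\int_\Omega m_h\Phi\le-\frac{c_d}2\int_{|x|<r}(r-|x|)^2\,dx+C_d\,\eta^2\|\Phi\|_{L^1}.$$
The right-hand side is negative for a sufficiently small fixed $\eta>0$. Now (8) proves (d). ∎

## 5. Proof of Theorem 2

Let $\lambda$ be regular. By (F2) and (7), every unit vector $u\in E$ satisfies
$$\int_\Omega|(D^2u)^\circ|^2=\lambda^2/2.\tag{11}$$
Proposition 8, formula (8) and weak-$*$ convergence give
$$\liminf_{h\to0}\frac{\lambda-\lambda_h}{h^2}\ge\min_{u\in E,\ \|u\|=1}\int_\Omega w\Big(\frac{|(D^2u)^\circ|^2}{1+\kappa^2}-\det D^2u\Big).\tag{12}$$

### Part (a)

By (7), the integrand in (12) equals
$$w\Big(\frac1{1+\kappa^2}+\frac12\Big)|(D^2u)^\circ|^2-\frac{\lambda^2}{4}\,wu^2 .$$
Bound $w$ by $w_-$ in the first term and by $w_+$ in the second. Then (11) gives the stated inequality.

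For equality, take the first eigenvalue of the unit square and a uniform grid of right isosceles triangles with legs $a$. Then $\kappa^2=3$ and $m_K=a^2/9$, so the bound reads $\lambda-\lambda_h\ge\lambda^2a^2/72-o(a^2)$. By (10) and Proposition 6, the true leading term under uniform refinement is $\pi^4a^2/18=\lambda^2a^2/72$.

### Part (b)

We show that at high frequency the cancellation in (F2) holds approximately on every fixed triangle.

**Lemma 9.** Let $T\subset\overline\Omega$ be a fixed triangle. Uniformly over normalised eigenfunctions $u\in H^2(\Omega)$ with eigenvalue $\lambda$,
$$\int_T\det D^2u=o(\lambda^2)\qquad(\lambda\to\infty).$$

*Proof.* Write $\lambda=k^2$ with $k\ge1$. In this proof, constants do not depend on $k$ or $u$.

*Step 1: concentration in frequency.* Choose a smooth vector field $X$ with $X\cdot n\ge1$ almost everywhere on $\partial\Omega$. Such a field exists on every bounded Lipschitz domain. Rellich's identity gives
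$$\int_{\partial\Omega}(X\cdot n)(\partial_nu)^2=\int_\Omega\Big(2\,DX\nabla u\cdot\nabla u+\operatorname{div}X\,(k^2u^2-|\nabla u|^2)\Big)\le Ck^2 .$$
For $\varphi\in H^1(\mathbb R^2)$, put $\|\varphi\|_k^2=\int_{\mathbb R^2}(|\nabla\varphi|^2+k^2|\varphi|^2)$. The divergence theorem applied to $X|\varphi|^2$ gives $\int_{\partial\Omega}|\varphi|^2\le Ck^{-1}\|\varphi\|_k^2$.

Extend $u$ by zero. Then
$$\Big|\int_{\mathbb R^2}(\nabla u\cdot\nabla\varphi-k^2u\varphi)\Big|=\Big|\int_{\partial\Omega}\varphi\,\partial_nu\Big|\le Ck^{1/2}\|\varphi\|_k .$$
By duality and Plancherel's theorem,
$$\int(|\xi|-k)^2|\hat u|^2\,d\xi\le\int\frac{(|\xi|^2-k^2)^2}{|\xi|^2+k^2}\,|\hat u|^2\,d\xi\le Ck .$$

*Step 2: thin strips carry little mass.* Write $u=u'+u''$, where the Fourier transform of $u'$ is the restriction of $\hat u$ to the annulus $\big||\xi|-k\big|\le k^{3/4}$. Step 1 gives $\|u''\|^2_{L^2(\mathbb R^2)}\le Ck^{-1/2}$.

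Every line meets this annulus in a set of length at most $4k^{7/8}$. In any orthonormal coordinates, Plancherel's theorem in $x_1$ and the Cauchy–Schwarz inequality in $\xi_2$ therefore give
$$\sup_{x_2}\int|u'(x_1,x_2)|^2\,dx_1\le Ck^{7/8}.$$
Put $\delta=k^{-15/16}$. It follows that the integral of $u^2$ over any strip of width $2\delta$ is at most $Ck^{-1/16}$.

*Step 3: cutting off.* Take a smooth function $\chi$ with $0\le\chi\le1$ that equals $1$ near the three lines containing the sides of $T$. Choose it supported within distance $\delta$ of these lines, with $|D^j\chi|\le C\delta^{-j}$ for $j=1,2$. Since $\chi u\in H^2\cap H_0^1(\Omega)$, (F2) and Step 2 give
$$\|D^2(\chi u)\|=\|\Delta(\chi u)\|\le k^2\|\chi u\|+Ck\delta^{-1}+C\delta^{-2}=o(k^2).$$
The function $(1-\chi)u$ vanishes near $\partial T$. So (F2) on $T$ gives $\int_T\det D^2((1-\chi)u)=0$. The determinant is a quadratic form and $\|D^2u\|=k^2$. Hence $\int_T\det D^2u=o(k^4)$. ∎

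Under the hypothesis of (b), $w$ is a uniform limit of functions that are piecewise constant on triangulations of $\Omega$. Also $\int_\Omega|\det D^2u|\le\frac12\|D^2u\|^2=\lambda^2/2$. Lemma 9 therefore gives
$$\int_\Omega w\det D^2u=o(\lambda^2)\qquad(\lambda\to\infty),$$
uniformly over normalised $H^2$ eigenfunctions. By (11), the right-hand side of (12) is at least
$$\lambda^2\Big(\frac{w_-}{2(1+\kappa^2)}-o(1)\Big).$$
This is positive for all sufficiently large $\lambda$, so only finitely many regular eigenvalues are exceptional.

Finally we show that the number of exceptions is unbounded. Given $J$, choose in (10) a partition containing the interval of length $1/(4J)$ centred at $\frac12$. On that interval, $1+5\cos2j\pi x<-2$ for every odd $j\le J$. If all other intervals are short enough, then $Q_{\mathcal T_0}(u_j)<0$ for all these $j$. By Proposition 6, none of the eigenvalues $2j^2\pi^2$ with odd $j\le J$ is approximated from below. ∎
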